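\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\He}{He}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[G\"ottsche's Shape Conjecture and Exact Denominators]{G\"ottsche's Full Shape Conjecture and the\\Exact Denominators of Node Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


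\begin{abstract}
The coefficient of $d^{2r-\mu}$ in the polynomial counting $r$-nodal plane curves of degree $d$ is an explicit factor times an integer polynomial $Q_{\mu}(r).$ This was conjectured by Di Francesco--Itzykson and G\"ottsche, and proved by Qviller. We prove the remaining part of G\"ottsche's conjecture, that 2 and 3 are the only primes which can divide all the coefficients of $Q_{\mu},$ and we find the greatest common divisor of these coefficients for every $\mu.$ We then treat the multiples of an ample line bundle on an arbitrary surface. We decide exactly when the analogous set of primes is finite, and show that in this case the greatest common divisor is periodic in $\mu,$ away from an explicit finite set of primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: Earlier results and aims}

Let $S$ be a smooth, irreducible complex projective surface with a line bundle $\mathscr{L}.$ A curve on $S$ is \textit{$r$-nodal} if its singularities are precisely $r$ ordinary double points. It is a classical problem to count the $r$-nodal members of $|\mathscr{L}|$ through $\dim|\mathscr{L}|-r$ general points. G\"ottsche \cite{Got} conjectured that, for $\mathscr{L}$ sufficiently ample, the answer is a universal polynomial $Z_{r}(\partial,k,s,x)$ in the Chern numbers
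\begin{displaymath}
\partial := \mathscr{L}^{2}, \qquad k := \mathscr{L}\mathscr{K}_{S}, \qquad s := \mathscr{K}_{S}^{2}, \qquad x := c_{2}(S).
\end{displaymath}
This is now a theorem of Tzeng \cite{Tzeng}. A second proof, by Kool, Shende and Thomas \cite{KST}, shows that $r$-very ampleness is enough. The $Z_{r}$ are known as \textit{node polynomials}; see \cite{Ded} for a recent account. Their generating function is an exponential, as Kleiman and Piene \cite{KP} had found for $r \leq 8,$ and it has the following integrality property.

\begin{theorem}
\label{input}
\emph{(Qviller, \cite[Sec. 2 and Propositions 3.1, 3.2]{Qvi}.)} There are linear forms $a_{j}$ in $\partial,k,s,x$ such that
\begin{equation}
\sum_{r \geq 0} Z_{r}t^{r} = \exp\Bigl(\sum_{j \geq 1} a_{j}t^{j}/j!\Bigr).
\end{equation}
The form $a_{j}/(j-1)!$ has integer coefficients, and its coefficient of $\partial$ is divisible by $3.$
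\end{theorem}

We will need the first five of these forms, which can be found in \cite{KP}:
\begin{equation}
\label{forms}
\begin{aligned}
a_{1} & = 3\partial + 2k + x, \\
a_{2} & = -42\partial - 39k - 6s - 7x, \\
a_{3} & = 1380\partial + 1576k + 376s + 138x, \\
a_{4} & = -72360\partial - 95670k - 28842s - 3888x, \\
a_{5} & = 5225472\partial + 7725168k + 2723400s + 84384x.
\end{aligned}
\end{equation}

For plane curves of degree $d$ one gets the polynomial $T_{r}(d) = Z_{r}(d^{2},-3d,9,3),$ which is enumerative for $r \leq 2d-2$ by a theorem of Kleiman and Shende \cite{KS}. Di Francesco and Itzykson \cite{DI} predicted its seven highest coefficients as functions of $r.$ G\"ottsche computed the coefficient of $d^{2r-\mu}$ for $\mu \leq 28$ and found a general pattern \cite[Remark 4.2]{Got}. We state it with the normalization of \cite{Qvi}.

\begin{conjecture}
\label{shape}
\emph{(Di Francesco--Itzykson--G\"ottsche.)} There are polynomials $Q_{\mu} \in \ZZ[X]$ of degree $\lfloor \mu/2 \rfloor$ with the following two properties.
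\begin{enumerate}[(a)]
\item For all $r \geq 0,$
\begin{equation}
\label{shape_eq}
T_{r}(d) = \frac{3^{r}}{r!}\sum_{\mu=0}^{2r} \frac{1}{\mu!\,3^{\lfloor \mu/2 \rfloor}}\frac{r!}{(r-\lceil \mu/2 \rceil)!}Q_{\mu}(r)d^{2r-\mu}.
\end{equation}
\item No prime other than $2$ and $3$ divides all the coefficients of $Q_{\mu}.$
\end{enumerate}
\end{conjecture}

Block \cite{Blo} established the nine highest coefficients of $T_{r}(d)$ by tropical methods. Part (a) is the main theorem of Qviller's paper \cite{Qvi}, which credits a version with rational coefficients to Choi, and the outline of one step to Kleiman and Piene. Part (b) is explicitly left unproved there, and to our knowledge it has remained open. It is a statement of a different kind: (a) bounds the denominators in $T_{r}(d)$ from above, whereas (b) rules out cancellation for infinitely many $\mu$ and infinitely many primes.

Our first result proves (b) and also settles the primes 2 and 3, for which the conjecture makes no prediction. It therefore gives the smallest possible denominator in each term of (\ref{shape_eq}).

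\begin{theorem}
\label{main_plane}
For every $\mu \geq 0,$ the greatest common divisor of the coefficients of $Q_{\mu}$ is $2^{A(\mu)}3^{B(\mu)},$ where
\begin{displaymath}
A(\mu) = \ord_{2}\frac{\mu!}{(2\lfloor \mu/3 \rfloor)!} + \epsilon(\mu), \qquad B(\mu) = \ord_{3}\frac{\mu!}{(3\lfloor \mu/4 \rfloor)!}.
\end{displaymath}
Here $\epsilon(\mu) = 1$ if $\mu \equiv 1 \pmod 6,$ and $\epsilon(\mu) = 0$ otherwise. In particular, Conjecture \ref{shape} holds in full.
\end{theorem}

Our second result says what becomes of the conjecture on other surfaces. Write $(X)_{n} := X(X-1)\cdots(X-n+1).$

\begin{theorem}
\label{main_general}
Let $\mathscr{H}$ be an ample line bundle on $S,$ and put $h := \mathscr{H}^{2}$ and $\kappa := \mathscr{H}\mathscr{K}_{S}.$ There are polynomials $q_{\mu} \in \QQ[X]$ of degree at most $\mu,$ divisible by $(X)_{\lceil \mu/2 \rceil}$ and with $\mu!(3h)^{\mu}q_{\mu} \in \ZZ[X],$ such that the node polynomials of $\mathscr{H}^{\otimes d}$ are
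\begin{equation}
\label{general_shape}
Z_{r}(hd^{2},\kappa d,s,x) = \frac{(3h)^{r}}{r!}\sum_{\mu=0}^{2r} q_{\mu}(r)d^{2r-\mu}.
\end{equation}
They have the following properties.
\begin{enumerate}[(1)]
\item We have $\deg q_{\mu} = \mu,$ with exactly three exceptions: $\kappa = 0$ and $\mu$ is odd; $2\kappa^{2} = 21h$ and $\mu = 2;$ $2\kappa^{2} = 63h$ and $\mu = 3.$
\item Suppose that $\kappa \neq 0,$ and that $x$ and $2\kappa^{2}-21h$ are not both zero. Then no $q_{\mu}$ vanishes. Let $C(\mu)$ be the largest integer prime to $42h\kappa$ which divides all the coefficients of $\mu!(3h)^{\mu}q_{\mu}.$ Then $C(\mu)$ is a periodic function of $\mu.$ In particular, only finitely many primes divide its values.
\item Suppose that $x = 0$ and $2\kappa^{2} = 21h.$ Then $q_{2} = 0,$ and every prime $p \geq 11$ not dividing $h\kappa$ divides all the coefficients of $\mu!(3h)^{\mu}q_{\mu}$ for $\mu = p+2.$
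\item Suppose that $\kappa = 0.$ Then $q_{\mu} = 0$ for odd $\mu.$ The exponent of a prime $p \nmid 42h$ in the least common denominator of the coefficients of $q_{2m}$ is
\begin{displaymath}
\sum_{i \geq 0}\left\lfloor \frac{m}{(p-1)p^{i}} \right\rfloor.
\end{displaymath}
\end{enumerate}
\end{theorem}

Thus $\mu!$ is the true denominator, away from finitely many primes, precisely in case (2). In case (4), which includes K3 and Abelian surfaces, it is replaced by the $m$th Minkowski number. For the plane $C(\mu)$ is identically 1, but this is not so for a quintic in $\PP^{3}$ (Example \ref{examples}). The finitely many primes set aside in Theorem \ref{main_general} are treated here only for the plane.

The proofs start from the fact that the leading coefficient of $q_{\mu}$ is a value of a Hermite polynomial. If a prime divides this value, the Hermite recurrence reduces the other coefficients, modulo that prime, to fixed polynomials $R_{1}(\mu), R_{2}(\mu), \ldots.$ A common factor then gives a common root. For the plane, a finite computation with $R_{1},R_{2},R_{3}$ excludes this. For a general surface we compare $p$-adic and archimedean growth.\\

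\textbf{Structure of this article.} Sec. 2 gives a generating function for the $q_{\mu}$ and determines their degrees. Sec. 3 introduces the polynomials $R_{b}$ and some $p$-adic estimates. Theorem \ref{main_plane} is proved in Sec. 4, and the proof of Theorem \ref{main_general} is completed in Sec. 5.\\

\textbf{Conventions and notations.} The letter $p$ denotes a prime and $\ord_{p}$ the $p$-adic valuation. For a polynomial or Laurent polynomial $f,$ we let $\ord_{p} f$ be the minimum of the valuations of its coefficients. By Gauss's lemma it is additive on products. Congruences are taken coefficientwise, among $p$-integral numbers. The numbers $h,\kappa,s,x$ refer to a fixed pair $(S,\mathscr{H}).$ For the plane they are $1,-3,9,3,$ and
\begin{equation}
\label{Qq}
q_{\mu}(X) = \frac{(X)_{\lceil \mu/2 \rceil}}{\mu!\,3^{\lfloor \mu/2 \rfloor}}Q_{\mu}(X).
\end{equation}
A $\blacksquare$ closes each definition and example.

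\section{A generating function for the coefficients}

Write
\begin{displaymath}
a_{j}(hd^{2},\kappa d,s,x) = (j-1)!(\alpha_{j}d^{2} + \beta_{j}d + \gamma_{j}).
\end{displaymath}
By Theorem \ref{input}, $\alpha_{j},\beta_{j}$ and $\gamma_{j}$ are integers, and for the plane all three are divisible by 3.

\begin{definition}
Let $u$ and $v$ be variables of \textit{weights} 1 and 2. Put
\begin{equation}
\Phi := \sum_{j \geq 2}\frac{\alpha_{j}}{j}u^{2}v^{j-2} + \sum_{j \geq 1}\frac{\beta_{j}}{j}uv^{j-1} + \sum_{j \geq 1}\frac{\gamma_{j}}{j}v^{j}.
\end{equation}
We call $j$ the \textit{index} of a term of $\Phi.$ A term of index $j$ has weight at least $2j-2.$ Put
\begin{displaymath}
E := \exp \Phi = \sum_{a,b \geq 0} e_{a,b}u^{a}v^{b}.
\end{displaymath}
For any series $F$ in $u$ and $v,$ we write $F_{\mu}$ for its part of weight $\mu.$ \hfill $\blacksquare$
\end{definition}

From (\ref{forms}) we get
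\begin{equation}
\label{Phi_start}
\Phi = 2\kappa u - 21hu^{2} + \bigl(230hu^{2} - \tfrac{39}{2}\kappa u + x\bigr)v + O(v^{2}).
\end{equation}

\begin{proposition}
\label{master}
Equation \emph{(\ref{general_shape})} holds with
\begin{equation}
\label{q_formula}
q_{\mu}(X) = \sum_{a+2b=\mu}\frac{e_{a,b}}{(3h)^{a+b}}(X)_{a+b}.
\end{equation}
This polynomial has degree at most $\mu$ and is divisible by $(X)_{\lceil \mu/2 \rceil}.$ Both $\mu!E_{\mu}$ and $\mu!(3h)^{\mu}q_{\mu}$ have integer coefficients, and for every $p,$
\begin{equation}
\label{ord_q}
\ord_{p} q_{\mu} = \ord_{p} E_{\mu}\Bigl(\frac{u}{3h},\frac{v}{3h}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $\alpha_{1} = 3h,$ Theorem \ref{input} says that $\sum_{r} Z_{r}t^{r} = \exp(3hd^{2}t)E(dt,t).$ The coefficient of $t^{r}$ on the right is
\begin{displaymath}
\sum_{a+b \leq r} e_{a,b}d^{a}\frac{(3hd^{2})^{r-a-b}}{(r-a-b)!} = \frac{(3h)^{r}}{r!}\sum_{a,b}\frac{e_{a,b}}{(3h)^{a+b}}(r)_{a+b}\,d^{2r-a-2b}.
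\end{displaymath}
This gives (\ref{q_formula}). The numbers $a+b$ occurring there are distinct and lie between $\lceil \mu/2 \rceil$ and $\mu.$ As the $(X)_{n}$ form a basis of $\ZZ[X],$ we obtain (\ref{ord_q}). Finally, each $n!\Phi_{n}$ has integer coefficients, since a term of weight $n$ has index at most $n.$ Now $\mu!E_{\mu}$ is the $\mu$th complete Bell polynomial in the $n!\Phi_{n},$ and Bell polynomials have integer coefficients.
\end{proof}

Define integers $\eta_{n} := n!\,e_{n,0},$ so that
\begin{displaymath}
\sum_{n \geq 0}\eta_{n}\frac{u^{n}}{n!} = \exp(2\kappa u - 21hu^{2}).
\end{displaymath}
Expanding and differentiating this series, we find
\begin{equation}
\label{eta}
\eta_{n} = \sum_{i=0}^{\lfloor n/2 \rfloor}(n)_{i}\binom{n-i}{i}(2\kappa)^{n-2i}(-21h)^{i}, \qquad \eta_{n+1} = 2\kappa\eta_{n} - 42hn\eta_{n-1}.
\end{equation}
The Hermite polynomials are defined by $\sum_{n}\He_{n}(X)t^{n}/n! = \exp(Xt-t^{2}/2).$ Schur \cite{Sch1,Sch2} proved that $\He_{n}(X)$ is irreducible over $\QQ$ for even $n \geq 4,$ and that $\He_{n}(X)/X$ is irreducible for odd $n \geq 3.$

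\begin{proposition}
\label{degree}
The coefficient of $X^{\mu}$ in $q_{\mu}$ is
\begin{displaymath}
\frac{\eta_{\mu}}{\mu!(3h)^{\mu}} = \frac{(42h)^{\mu/2}}{\mu!(3h)^{\mu}}\He_{\mu}\Bigl(\frac{2\kappa}{\sqrt{42h}}\Bigr).
\end{displaymath}
It vanishes exactly in the cases listed in Theorem \ref{main_general}(1). If $\kappa \neq 0,$ then $E_{\mu} = 0$ if and only if $\mu = 2,$ $x = 0$ and $2\kappa^{2} = 21h.$
\end{proposition}

\begin{proof}
The formula follows by comparing generating functions. If $\kappa = 0,$ then $\eta_{\mu}$ vanishes precisely for odd $\mu.$ Suppose $\kappa \neq 0.$ The square of the argument of $\He_{\mu}$ is the nonzero rational number $2\kappa^{2}/(21h).$ By Schur's theorem, $\eta_{\mu} \neq 0$ for $\mu \geq 4.$ The remaining Hermite polynomials are $1,$ $X,$ $X^{2}-1$ and $X^{3}-3X,$ which gives the list. By (\ref{Phi_start}),
\begin{equation}
\label{E2}
E_{2} = (2\kappa^{2}-21h)u^{2} + xv, \qquad e_{1,1} = \kappa\bigl(2x-\tfrac{39}{2}\bigr).
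\end{equation}
As $x$ is an integer, $e_{1,1} \neq 0,$ and so $E_{3} \neq 0.$
\end{proof}

\section{Some general remarks on common prime factors}

Assume for the moment that $\kappa \neq 0,$ and put
\begin{displaymath}
N := 42h|\kappa|, \qquad \lambda := \frac{\kappa}{21h}, \qquad \rho := \frac{21h}{2\kappa^{2}}.
\end{displaymath}
Define $g_{b} = \sum_{i} g_{b,i}u^{i} \in \QQ[u]$ by
\begin{equation}
\label{g_def}
\sum_{b \geq 0} g_{b}(u)v^{b} = \exp\bigl(\Phi(u,v)-\Phi(u,0)\bigr).
\end{equation}
We identify a sequence $\ell = (\ell_{j})_{j \geq 0}$ with the linear functional $u^{j} \mapsto \ell_{j}$ on polynomials in $u.$ For an integer $\mu \geq 0,$ let $\ell^{(\mu)}_{j} := (\mu)_{j}\eta_{\mu-j}$ if $j \leq \mu,$ and $\ell^{(\mu)}_{j} := 0$ if $j > \mu.$ This is an integer divisible by $j!.$ Since $E = E(u,0)\sum_{b}g_{b}v^{b},$ we have
\begin{equation}
\label{functional}
\mu!\,e_{\mu-2b,b} = \ell^{(\mu)}(u^{2b}g_{b}) \qquad (b \geq 0),
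\end{equation}
both sides being zero when $2b > \mu.$ By (\ref{eta}), the sequence $\ell^{(\mu)}$ solves the case $\nu = \mu$ of the recurrence
\begin{equation}
\label{rec}
(\nu-j)\ell_{j} = 2\kappa\ell_{j+1} - 42h\ell_{j+2} \qquad (j \geq 0).
\end{equation}
Over a ring in which $42h$ is invertible, a solution of (\ref{rec}) is determined by $\ell_{0}$ and $\ell_{1},$ and these two values are arbitrary. The next lemma is a form of Carlitz's congruence for Hermite polynomials \cite{Car}.

\begin{lemma}
\label{carlitz}
For every positive integer $P$ we have $\ell^{(\mu+P)} \equiv (2\kappa)^{P}\ell^{(\mu)} \pmod P.$ If $p \nmid N,$ then $\ell^{(\mu)}_{0}$ and $\ell^{(\mu)}_{1}$ are not both divisible by $p.$
\end{lemma}

\begin{proof}
The sum in (\ref{eta}) shows that $\eta_{P} \equiv (2\kappa)^{P} \pmod P.$ The recurrence in (\ref{eta}) then gives $\eta_{n+P} \equiv (2\kappa)^{P}\eta_{n}$ for all $n,$ by induction. This proves the congruence for the terms with $j \leq \mu.$ For $j > \mu$ it holds because $P$ divides $(\mu+P)_{j}.$

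For the second claim we may now assume $\mu < p.$ If $p$ divided the first two terms, it would divide all of them. But $\ell^{(\mu)}_{\mu} = \mu!.$
\end{proof}

\begin{definition}
Define polynomials $y_{j} \in \ZZ[1/N][X]$ by
\begin{equation}
\label{y_rec}
y_{0} = 0, \qquad y_{1} = 1, \qquad y_{j+2} = y_{j+1} - \rho(X-j)y_{j}.
\end{equation}
Then $\ell_{j} = \lambda^{j-1}y_{j}(\nu)$ is the solution of (\ref{rec}) with $\ell_{0} = 0$ and $\ell_{1} = 1.$ Put
\begin{displaymath}
R_{b}(X) := \sum_{i} g_{b,i}\lambda^{2b+i-1}y_{2b+i}(X),
\end{displaymath}
so that $R_{b}(\nu) = \ell(u^{2b}g_{b})$ for this solution. \hfill $\blacksquare$
\end{definition}

We have $y_{2} = 1,$ $y_{3} = 1-\rho(X-1)$ and $y_{4} = 1-\rho(2X-3).$ Hence (\ref{Phi_start}) gives
\begin{equation}
\label{R1}
2R_{1} = h\lambda^{3}(460y_{4}-819y_{3}) + 2x\lambda = 2x\lambda - h\lambda^{3}\bigl(359+\rho(101X-561)\bigr).
\end{equation}
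In particular, $R_{1}$ always has degree exactly 1.

\begin{proposition}
\label{criterion}
Let $p \nmid N$ and $n \geq 1,$ and suppose that $p^{n}$ divides $\mu!E_{\mu}.$ If $c$ is an integer with $cg_{b} \in \ZZ[u],$ then $cR_{b} \in \ZZ[1/N][X]$ and $cR_{b}(\mu) \equiv 0 \pmod{p^{n}}.$
\end{proposition}

\begin{proof}
The first assertion is clear from the definition. Write $\ell = \ell^{(\mu)}.$ We have $\ell_{0} = \mu!\,e_{\mu,0} \equiv 0 \pmod{p^{n}},$ so $\ell_{1}$ is prime to $p$ by Lemma \ref{carlitz}. The recurrence gives $\ell_{j} \equiv \ell_{1}\lambda^{j-1}y_{j}(\mu) \pmod{p^{n}}$ for all $j.$ Therefore $\ell_{1}cR_{b}(\mu) \equiv c\,\ell(u^{2b}g_{b}),$ and the right-hand side is divisible by $p^{n}$ by (\ref{functional}).
\end{proof}

Our other tool applies for any value of $\kappa.$ It consists in splitting off a $p$-adically dominant term of $\Phi.$ This is a familiar device for exponentials of power series; compare \cite{KM} and \cite[Sec. 3]{Hol}.

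\begin{definition}
Fix $p$ and real numbers $\xi,\zeta.$ For $f = \sum f_{a,b}u^{a}v^{b} \in \QQ[[u,v]],$ put
\begin{displaymath}
\omega(f) = \omega_{\xi,\zeta}(f) := \inf_{a,b}\,(\ord_{p} f_{a,b} + \xi a + \zeta b).
\end{displaymath}
For series with $\omega > -\infty$ we have $\omega(f+g) \geq \min(\omega(f),\omega(g))$ and $\omega(fg) \geq \omega(f)+\omega(g).$ \hfill $\blacksquare$
\end{definition}

\begin{lemma}
\label{exp_bound}
Let $\Psi$ and $\Psi'$ be series without constant term, both with $\omega \geq 1/(p-1).$ Then $\omega(e^{\Psi}-1) \geq \omega(\Psi)$ and $\omega(e^{\Psi+\Psi'}-e^{\Psi}) \geq \omega(\Psi').$
\end{lemma}

\begin{proof}
For $l \geq 1$ we have $\ord_{p} l! \leq (l-1)/(p-1),$ so $\omega(\Psi^{l}/l!) \geq \omega(\Psi).$ This proves the first inequality. The second follows by writing the difference as $e^{\Psi}(e^{\Psi'}-1).$
\end{proof}

If $z$ is a nonzero term of $\Phi$ of weight $w,$ and $\mu = wn+m$ with $0 \leq m < w,$ then
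\begin{equation}
\label{split}
E_{\mu} = \frac{z^{n}}{n!}\sum_{i=0}^{n}\tau_{i}, \qquad \textnormal{where } \tau_{i} := (n)_{i}z^{-i}F_{m+wi} \textnormal{ and } F := \exp(\Phi-z).
\end{equation}
The $\tau_{i}$ are Laurent polynomials in $u$ and $v.$ The same formula gives $\tau_{i} = 0$ for $i > n.$

\section{The shape conjecture for the projective plane}

In this section $(S,\mathscr{H}) = (\PP^{2},\mathscr{O}(1)).$ By (\ref{forms}),
\begin{equation}
\label{Phi_plane}
\Phi = -6u - 21u^{2} + \phi_{1}v + \phi_{2}v^{2} + \phi_{3}v^{3} + O(v^{4}),
\end{equation}
where
\begin{align*}
\phi_{1} & = 230u^{2} + \tfrac{117}{2}u + 3, \\
\phi_{2} & = -3015u^{2} - 788u - \tfrac{75}{2}, \\
\phi_{3} & = \tfrac{217728}{5}u^{2} + \tfrac{47835}{4}u + 633.
\end{align*}
We treat in turn the primes $p \geq 5,$ the prime 2 and the prime 3.

\begin{theorem}
\label{large_primes}
For all $\mu \geq 0$ and $p \geq 5,$ we have $\ord_{p} q_{\mu} = -\ord_{p}\mu!.$
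\end{theorem}

\begin{proof}
By Proposition \ref{master}, we must show that $p$ does not divide $\mu!E_{\mu}.$ For $p = 7$ this is immediate, since (\ref{eta}) gives $\eta_{\mu} \equiv (-6)^{\mu} \pmod 7.$ So let $p \geq 5,$ $p \neq 7,$ and suppose that $p$ divides $\mu!E_{\mu}.$

Here $N = 126,$ $\lambda = -1/7$ and $\rho = 7/6.$ From $g_{1} = \phi_{1},$ $g_{2} = \phi_{2}+\phi_{1}^{2}/2$ and $g_{3} = \phi_{3}+\phi_{1}\phi_{2}+\phi_{1}^{3}/6$ we get
\begin{align*}
2g_{1} & = 460u^{2}+117u+6, \\
8g_{2} & = 211600u^{4}+107640u^{3}-4911u^{2}-4900u-264, \\
240g_{3} & = 486680000u^{6}+371358000u^{5}-52929900u^{4}-68132535u^{3} \\
& \qquad -3372966u^{2}+1839420u+126000.
\end{align*}
By Proposition \ref{criterion}, $\mu$ is a common root modulo $p$ of $2R_{1},$ $8R_{2}$ and $240R_{3}.$ Equation (\ref{R1}) becomes
\begin{displaymath}
2R_{1} = \frac{707X-3537}{6 \cdot 7^{3}}.
\end{displaymath}
Since $707 = 7 \cdot 101$ and $3537 \equiv 2 \pmod{101},$ we have $p \neq 101,$ and $\mu$ is congruent modulo $p$ to $\nu := 3537/707.$ Thus $8R_{2}(\nu) \equiv 240R_{3}(\nu) \equiv 0 \pmod p.$

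To compute these two numbers, put $Y_{j} := 606^{\lfloor (j-1)/2 \rfloor}y_{j}(\nu).$ By (\ref{y_rec}),
\begin{displaymath}
Y_{j+2} = \delta_{j}Y_{j+1} - (3537-707j)Y_{j},
\end{displaymath}
where $\delta_{j} = 606$ for odd $j$ and $\delta_{j} = 1$ for even $j.$ The values are as follows.
\begin{center}
\begin{tabular}{|r|r||r|r|}
\hline
$j$ & $Y_{j}$ & $j$ & $Y_{j}$ \\
\hline
1 & $1$ & 7 & $2178706746$ \\
2 & $1$ & 8 & $4714538871$ \\
3 & $-2224$ & 9 & $5933344481178$ \\
4 & $-4347$ & 10 & $15923452348827$ \\
5 & $514902$ & 11 & $26417243627198190$ \\
6 & $3596925$ & 12 & $82674800775603981$ \\
\hline
\end{tabular}
\end{center}
Substituting in the definition of $R_{b},$ we obtain
\begin{align*}
-7^{7}606^{3} \cdot 8R_{2}(\nu) & = 211600Y_{8} - 753480Y_{7} \\
& \quad + 606(-240639Y_{6}+1680700Y_{5}) - 606^{2} \cdot 633864Y_{4} \\
& = 4242\,W_{2}, \\
-7^{11}606^{5} \cdot 240R_{3}(\nu) & = 486680000Y_{12} - 2599506000Y_{11} \\
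& \quad + 606(-2593565100Y_{10}+23369459505Y_{9}) \\
& \quad - 606^{2}(8098491366Y_{8}+30915131940Y_{7}) \\
& \quad + 606^{3} \cdot 14823774000Y_{6} \\
& = 4242\,W_{3},
\end{align*}
with
\begin{displaymath}
W_{2} = 86697139699, \qquad W_{3} = 866215403134523929062.
\end{displaymath}
As $4242 = 2 \cdot 3 \cdot 7 \cdot 101,$ the prime $p$ divides both $W_{2}$ and $W_{3}.$ However,
\begin{displaymath}
W_{3} = 9991280060\,W_{2} + 870827122,
\end{displaymath}
and Euclid's algorithm, with remainders of least absolute value, continues
\begin{gather*}
385572501,\ 99682120,\ 13155979,\ 5565712,\ 2024555, \\
507953,\ 7257,\ 37,\ 5,\ 2,\ 1.
\end{gather*}
So $W_{2}$ and $W_{3}$ are coprime, which is a contradiction.
\end{proof}

\begin{theorem}
\label{two}
For all $\mu \geq 0,$ we have $\ord_{2} q_{\mu} = \epsilon(\mu) - \ord_{2}\bigl((2\lfloor \mu/3 \rfloor)!\bigr).$
\end{theorem}

\begin{proof}
By (\ref{ord_q}), $\ord_{2} q_{\mu} = \ord_{2} E_{\mu}.$ Use (\ref{split}) with $z = \frac{117}{2}uv$ and $\mu = 3n+m.$ Since $\ord_{2}(z^{n}/n!) = -\ord_{2}((2n)!),$ we have to show that $\Sigma := \sum_{i}\tau_{i}$ has valuation $\epsilon(\mu).$

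Let $\omega = \omega_{1/2,1}.$ A term of index $j$ has $\omega \geq j-1-\ord_{2} j,$ which is at least 2 for $j = 3$ and for $j \geq 5.$ Also $\omega(\gamma_{4}v^{4}/4) \geq 2.$ So, by (\ref{Phi_plane}), the only terms of $\Phi-z$ with $\omega < 2$ are
\begin{displaymath}
-21u^{2},\ 3v,\ -\tfrac{75}{2}v^{2} \quad (\omega = 1), \qquad -6u,\ \tfrac{47835}{4}uv^{3} \quad (\omega = \tfrac{3}{2}).
\end{displaymath}
By Lemma \ref{exp_bound}, $\omega(F-1) \geq 1.$ Moreover, modulo series with $\omega \geq 2,$ the series $F-1$ is the sum of the $e^{f}-1,$ with $f$ running over these five terms. If $l \geq 1$ has binary digit sum $\sigma(l),$ then
\begin{displaymath}
\omega(f^{l}/l!) = l(\omega(f)-1) + \sigma(l).
\end{displaymath}
This is less than 2 only if $l = 1,$ or if $\omega(f) = 1$ and $l$ is a power of 2. For $l = 1,2,4,\ldots,$ the terms $(3v)^{2l}/(2l)!$ and $(-\frac{75}{2}v^{2})^{l}/l!$ are multiples of $v^{2l}$ of the same 2-adic valuation, so their sum has $\omega \geq 2.$ Hence, modulo series with $\omega \geq 2,$
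\begin{displaymath}
F \equiv 1 - 6u + 3v + \tfrac{47835}{4}uv^{3} + \sum_{l=1,2,4,8,\ldots}\frac{(-21u^{2})^{l}}{l!}.
\end{displaymath}
It follows that $\omega(F_{l}) \geq 2$ for $l = 5,10,11,$ and that modulo 2,
\begin{equation}
\label{F_mod2}
\tfrac{1}{2}F_{1} \equiv u, \quad F_{2} \equiv u^{2}+v, \quad 2F_{4} \equiv u^{4}, \quad 4F_{7} \equiv uv^{3}, \quad 8F_{8} \equiv u^{8}.
\end{equation}

Now
\begin{equation}
\label{tau2}
\ord_{2}\tau_{i} = \ord_{2}\bigl((n)_{i}\bigr) - \frac{m+i}{2} + \omega(F_{m+3i}).
\end{equation}
Counting even factors and multiples of 4, we see that $\ord_{2}((n)_{i})$ is always at least $(i-1)/2.$ It is at least $(i+1)/2$ if $i \geq 4,$ and at least $i/2+1$ if $n$ is even and $i \geq 3.$ We insert these bounds in (\ref{tau2}), and use (\ref{F_mod2}) for the remaining terms.

If $m = 0,$ then $\tau_{0} = 1$ and $\ord_{2}\tau_{i} > 0$ for $i \geq 1.$ So $\Sigma \equiv 1 \pmod 2.$

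If $m = 2,$ then $\ord_{2}\tau_{i} > 0$ for $i = 1$ and for $i \geq 3.$ So
\begin{displaymath}
\Sigma \equiv u^{2} + v + \binom{n}{2}u^{6}v^{-2} \not\equiv 0 \pmod 2.
\end{displaymath}

If $m = 1$ and $n$ is odd, then $\ord_{2}\tau_{i} > 0$ for $i \geq 3,$ and by (\ref{F_mod2}) also for $i = 0,2.$ So $\Sigma \equiv u^{3}v^{-1} \pmod 2.$

Finally let $m = 1$ and $n$ be even, which means that $\mu \equiv 1 \pmod 6.$ Then $\ord_{2}\tau_{i} > 1$ for $i \geq 3,$ and
\begin{displaymath}
\tfrac{1}{2}\Sigma \equiv u + \tfrac{n}{2}\bigl(u^{3}v^{-1}+u^{-1}v\bigr) \not\equiv 0 \pmod 2.
\end{displaymath}
In each case $\ord_{2}\Sigma = \epsilon(\mu).$
\end{proof}

\begin{theorem}
\label{three}
For all $\mu \geq 0,$ we have $\ord_{3} q_{\mu} = -\lfloor \mu/2 \rfloor - \ord_{3}\bigl((3\lfloor \mu/4 \rfloor)!\bigr).$
\end{theorem}

\begin{proof}
In this proof we replace $\Phi$ and $E$ by $\Phi(u/3,v/3)$ and $E(u/3,v/3),$ so that $\ord_{3} q_{\mu} = \ord_{3} E_{\mu}$ by (\ref{ord_q}). Use (\ref{split}) with $z = \frac{230}{27}u^{2}v$ and $\mu = 4n+m,$ and put $c := \lfloor m/2 \rfloor.$ Since $\ord_{3}(z^{n}/n!) = -2n-\ord_{3}((3n)!),$ we have to show that $\Sigma := 3^{c}\sum_{i}\tau_{i}$ has valuation 0.

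Let $\omega = \omega_{3/4,3/2}.$ The terms of $\Phi-z$ of index at most 3 are
\begin{displaymath}
-2u, \quad -\tfrac{7}{3}u^{2}, \quad -\tfrac{788}{27}uv^{2}, \quad v, \quad \tfrac{13}{2}uv, \quad -\tfrac{25}{6}v^{2}, \quad \tfrac{211}{9}v^{3},
\end{displaymath}
and their values of $\omega$ are $\frac34,\frac12,\frac34,\frac32,\frac94,2,\frac52.$ As $\alpha_{j},\beta_{j},\gamma_{j}$ are divisible by 3, a term of index $j \geq 4$ has
\begin{displaymath}
\omega \geq 1-j-\ord_{3} j + \tfrac{3}{4}(2j-2) = \tfrac{1}{2}(j-1) - \ord_{3} j \geq \tfrac{3}{2}.
\end{displaymath}
Lemma \ref{exp_bound} gives $\omega(F-1) \geq \frac12$ and $\omega(F-F^{*}) \geq \frac32,$ where
\begin{displaymath}
F^{*} := \exp\bigl(-2u-\tfrac{7}{3}u^{2}-\tfrac{788}{27}uv^{2}\bigr).
\end{displaymath}
We have
\begin{equation}
\label{tau3}
\ord_{3}(3^{c}\tau_{i}) = \ord_{3}\bigl((n)_{i}\bigr) + c - \tfrac{3}{4}m + \omega(F_{m+4i}).
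\end{equation}
If $m = 0,$ this shows that $\Sigma \equiv 1 \pmod 3.$

Let $m \in \{1,2,3\},$ so that $c-\frac34 m \geq -\frac54.$ Valuations are integers, so (\ref{tau3}) shows that each $3^{c}\tau_{i}$ is 3-integral, and vanishes modulo 3 when $3 \mid (n)_{i}.$ This applies in particular to all $i \geq 3.$ The same estimate, applied to $F-F^{*},$ shows that $3^{c}\tau_{i}$ is unchanged modulo 3 when $F$ is replaced by $F^{*}.$

If $3 \mid n,$ then $\Sigma \equiv 3^{c}F^{*}_{m}.$ For $m = 1,2,3$ this is $-2u,$ $-u^{2},$ $10u^{3},$ and so it is nonzero modulo 3.

Suppose $3 \nmid n.$ The series $F^{*}$ is even in $v,$ while $z$ is odd in $v.$ So the part of $\Sigma$ which is odd in $v$ is congruent to $3^{c}nz^{-1}F^{*}_{m+4}.$ The polynomials $F^{*}_{5},F^{*}_{6},F^{*}_{7}$ contain the respective terms
\begin{displaymath}
-\tfrac{788}{27}uv^{2}, \qquad \tfrac{1507}{810}u^{6}, \qquad \tfrac{3407}{2835}u^{7},
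\end{displaymath}
whose valuations are $-3,-4,-4.$ In each case this is $-3-c,$ and therefore $\Sigma \not\equiv 0 \pmod 3.$
\end{proof}

By (\ref{Qq}) and Gauss's lemma, $\ord_{p} Q_{\mu} = \ord_{p}(\mu!\,3^{\lfloor \mu/2 \rfloor}) + \ord_{p} q_{\mu}.$ Theorems \ref{large_primes}, \ref{two} and \ref{three} together thus prove Theorem \ref{main_plane}.

\begin{example}
Theorem \ref{main_plane} gives the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$\mu$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\
\hline
$2^{A(\mu)}3^{B(\mu)}$ & 1 & 2 & 2 & 3 & 4 & 4 & 6 & 12 & 16 & 72 & 144 \\
\hline
\end{tabular}
\end{center}
For $\mu \leq 8$ they agree with the coefficients computed in \cite{Blo}. The last three are the factors $2^{4},$ $2^{3}3^{2}$ and $2^{4}3^{2}$ in G\"ottsche's formulas for $Q_{8},Q_{9},Q_{10}$ \cite[Remark 4.2]{Got}. \hfill $\blacksquare$
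\end{example}

\section{Shape theorems for arbitrary polarized surfaces}

We return to a general pair $(S,\mathscr{H}).$ Propositions \ref{master} and \ref{degree} contain Theorem \ref{main_general} up to and including part (1). For the other parts, the dominant term at a prime $p \geq 5$ will be
\begin{equation}
\label{zp}
z := \frac{\alpha_{p}}{p}u^{2}v^{p-2}.
\end{equation}
We need two lemmas about it. The first is an instance of the Gauss congruences.

\begin{lemma}
\label{gauss}
For every odd prime $p,$ we have $\alpha_{p} \equiv 3h \pmod p.$
\end{lemma}

\begin{proof}
Let $D_{j}$ be the coefficient of $\partial$ in $a_{j}/(j-1)!,$ so that $\alpha_{j} = hD_{j}$ and $D_{1} = 3.$ For the plane, put $\psi_{d} := \sum_{r}T_{r}(d)t^{r}.$ Then
\begin{displaymath}
\psi_{d+1}\psi_{d-1}\psi_{d}^{-2} = \exp\Bigl(2\sum_{j \geq 1}D_{j}t^{j}/j\Bigr).
\end{displaymath}
The right-hand side does not depend on $d.$ Up to any given order, the coefficients of $\psi_{d}$ count curves once $d$ is large. So this series lies in $1+t\ZZ[[t]],$ and it can be written as $\prod_{n \geq 1}(1-t^{n})^{-b_{n}}$ with $b_{n} \in \ZZ.$ Taking logarithms gives $2D_{1} = b_{1}$ and $2D_{p} = b_{1}+pb_{p}.$
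\end{proof}

\begin{lemma}
\label{g_bound}
Let $p \nmid 6h.$ Then $\ord_{p} g_{b} \geq -pb/((p-1)(p-2))$ for all $b \geq 0.$ Moreover, for all $n \geq 0,$
\begin{displaymath}
\frac{p^{n}n!}{\alpha_{p}^{n}}\,g_{(p-2)n} \equiv u^{2n} \pmod p.
\end{displaymath}
\end{lemma}

\begin{proof}
Write $\Phi(u,v)-\Phi(u,0) = z+\Psi.$ Put $\zeta := p/(p-1)^{2}$ and $\omega = \omega_{0,\zeta}.$ A term of $\Psi$ of index prime to $p$ has $\omega \geq \zeta > 1/(p-1).$ A term of $\Psi$ of index $lp$ has degree at least $l(p-1)$ in $v$ and valuation at least $-l,$ so it has $\omega \geq l/(p-1).$ Thus $\omega(\Psi) \geq 1/(p-1).$

If $\zeta$ is increased to $p/((p-1)(p-2)),$ then $z$ satisfies this bound too, and Lemma \ref{exp_bound} gives the first claim.

For the second, write $e^{\Psi} = \sum_{b}g'_{b}(u)v^{b}.$ By Lemma \ref{exp_bound}, $\ord_{p} g'_{b} \geq -\zeta b.$ With $z_{0} := \alpha_{p}u^{2}/p$ we have
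\begin{displaymath}
g_{(p-2)n} = \frac{z_{0}^{n}}{n!}\sum_{i=0}^{n}(n)_{i}z_{0}^{-i}g'_{(p-2)i}.
\end{displaymath}
By Lemma \ref{gauss}, $\ord_{p} z_{0} = -1.$ The summand with $i = 0$ is 1. The others have valuation at least $i(1-\zeta(p-2)) = i/(p-1)^{2} > 0.$
\end{proof}

The next proposition takes the place of the numerical computation in Theorem \ref{large_primes}. Its last step plays divisibility at almost all primes against archimedean size, as in the theory of arithmetic Gevrey series \cite{And}.

\begin{proposition}
\label{no_root}
Suppose that $\kappa \neq 0,$ and that $\nu \in \QQ$ is a root of $R_{b}$ for every $b \geq 1.$ Then $\nu$ is a nonnegative integer and $E_{\nu} = 0.$
\end{proposition}

\begin{proof}
Let $\ell$ be the solution of (\ref{rec}) with $\ell_{0} = 0$ and $\ell_{1} = 1.$ The hypothesis says that $\ell(u^{2b}g_{b}) = 0$ for all $b \geq 0.$ Let $M$ be the product of $N$ and the denominator of $\nu.$ We first show that
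\begin{equation}
\label{recessive}
\ell_{j} \in j!\,\ZZ_{p} \qquad \textnormal{for all } j \geq 0 \textnormal{ and all } p \nmid M.
\end{equation}
Fix such a $p.$ The $\ZZ_{p}$-valued solutions of (\ref{rec}) form a free module of rank 2, which contains $\ell.$ We construct a basis of it.

Let $\mu$ run through positive integers tending $p$-adically to $\nu.$ By compactness, a subsequence of the $\ell^{(\mu)}$ converges termwise to a solution $\ell^{-}.$ We have $\ell^{-}_{j} \in j!\,\ZZ_{p},$ and $\ell^{-} \not\equiv 0 \pmod p$ by Lemma \ref{carlitz}.

Next, the shift $\Theta \colon (\ell_{j})_{j} \mapsto (\ell_{j+p})_{j}$ acts on the two-dimensional space of solutions modulo $p.$ Its matrix is the product of the $p$ matrices which take $(\ell_{j},\ell_{j+1})$ to $(\ell_{j+1},\ell_{j+2}),$ for $0 \leq j < p.$ These have determinants $(\nu-j)/(42h).$ So one of them has rank 1 and the others are invertible, and hence $\Theta \neq 0.$

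Put $\theta := u\,d/du$ and $f := -\nu+2\kappa u-42hu^{2}.$ A solution modulo $p$ is the same as a functional on $\mathbb{F}_{p}[u]$ which kills the image of the operator $\theta+f.$ Jacobson's formula for the $p$-curvature of a rank one connection (see \cite[Sec. 7.1]{Katz}) states that $(\theta+f)^{p} = \theta^{p}+\theta^{p-1}(f)+f^{p}.$ Here $\theta^{p} = \theta$ and $\theta^{p-1}(f) = f+\nu,$ so
\begin{displaymath}
(\theta+f)^{p} - (\theta+f) = 2\kappa u^{p} - 42hu^{2p}.
\end{displaymath}
Every solution therefore kills the multiples of the right-hand side. This means that $\Theta^{2} = \lambda\Theta.$ So $\Theta$ has an eigenvector with eigenvalue $\lambda \neq 0.$ Lift it to a $\ZZ_{p}$-valued solution $\ell^{+}.$ Then $\ell^{+}_{j}$ is a unit for all $j$ in some residue class modulo $p.$ Since $\Theta$ kills the reduction of $\ell^{-},$ the solutions $\ell^{-}$ and $\ell^{+}$ form a basis.

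Write $\ell = c^{-}\ell^{-}+c^{+}\ell^{+}$ with $c^{\pm} \in \ZZ_{p},$ and consider
\begin{displaymath}
f_{n} := \frac{p^{n}n!}{\alpha_{p}^{n}}\,u^{2(p-2)n}g_{(p-2)n}.
\end{displaymath}
By hypothesis $\ell(f_{n}) = 0.$ By Lemma \ref{g_bound}, $f_{n}$ lies in $u^{2(p-2)n}\ZZ_{p}[u]$ and is congruent to $u^{2(p-1)n}$ modulo $p.$ Consequently $\ell^{-}(f_{n}) \to 0$ as $n \to \infty,$ while $\ell^{+}(f_{n})$ is a unit for all $n$ in some residue class modulo $p.$ This forces $c^{+} = 0,$ and (\ref{recessive}) follows.

Induction in (\ref{rec}) shows that $M^{j}\ell_{j} \in \ZZ.$ Since $\ord_{p} j! \leq j$ for the primes dividing $M,$ we deduce from (\ref{recessive}) that $M^{2j}\ell_{j}/j!$ is an integer. On the other hand, there is a constant $K \geq 1$ with $|\ell_{j+2}| \leq K(|\ell_{j+1}|+(j+1)|\ell_{j}|).$ By induction, $|\ell_{j}| \leq (2K)^{j}\sqrt{j!}.$ So the integers $M^{2j}\ell_{j}/j!$ tend to 0, and $\ell_{j} = 0$ for all large $j.$

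Let $j$ be the largest index with $\ell_{j} \neq 0.$ Then (\ref{rec}) gives $\nu = j.$ Solving (\ref{rec}) downwards from this index shows that $\ell$ is a nonzero multiple of $\ell^{(\nu)}.$ By (\ref{functional}), $E_{\nu} = 0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_general}(2)]
By Proposition \ref{degree}, no $E_{\mu}$ vanishes, and hence no $q_{\mu}$ does. The linear polynomial $R_{1}$ has a single root, which is rational. By Proposition \ref{no_root}, some $R_{b}$ is therefore coprime to $R_{1}.$ Choose a positive integer $c$ with $cg_{b} \in \ZZ[u].$ There are $U,V \in \ZZ[X]$ and a positive integer $D$ such that
\begin{displaymath}
U \cdot 2R_{1} + V \cdot cR_{b} = D.
\end{displaymath}
For $p \nmid N,$ equation (\ref{ord_q}) gives $\ord_{p} C(\mu) = \ord_{p}(\mu!E_{\mu}).$ So Proposition \ref{criterion} shows that $C(\mu)$ divides $D$ for every $\mu.$

It remains to show that $\ord_{p}(\mu!E_{\mu})$ is periodic for each of the finitely many primes $p \mid D$ with $p \nmid N.$ Fix such a $p,$ and an integer $n > \ord_{p} D.$ Since $j!$ divides $\ell^{(\mu)}_{j},$ Lemma \ref{g_bound} gives, for all $b,$
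\begin{displaymath}
\ord_{p}\ell^{(\mu)}(u^{2b}g_{b}) \geq \ord_{p}\bigl((2b)!\bigr) - \frac{pb}{(p-1)(p-2)}.
\end{displaymath}
The right-hand side tends to infinity with $b,$ because $p \geq 5$ and so $p/(p-2) < 2.$ Choose $b_{0}$ such that it is at least $n$ for $b > b_{0}.$ Then choose a power $P$ of $p$ with $\ord_{p}(Pg_{b}) \geq n$ for $b \leq b_{0}.$ By Lemma \ref{carlitz},
\begin{displaymath}
\ell^{(\mu+P)}(u^{2b}g_{b}) \equiv (2\kappa)^{P}\ell^{(\mu)}(u^{2b}g_{b}) \pmod{p^{n}}
\end{displaymath}
for all $\mu$ and all $b.$ By (\ref{functional}), the minimal valuations over $b$ of the two sides are $\ord_{p} C(\mu+P)$ and $\ord_{p} C(\mu).$ Both are less than $n,$ so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_general}(3)]
Here $\kappa \neq 0,$ and $E_{2} = 0$ by (\ref{E2}). For $b \leq p-3$ the polynomial $g_{b}$ is $p$-integral, since it involves only terms of index less than $p$ and factorials of numbers less than $p.$ The coefficients of $E_{p+2}$ correspond to $b \leq (p+1)/2 \leq p-3.$ For these $b,$ Lemma \ref{carlitz} and (\ref{functional}) give
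\begin{displaymath}
(p+2)!\,e_{p+2-2b,b} \equiv (2\kappa)^{p}\ell^{(2)}(u^{2b}g_{b}) = 0 \pmod p.
\end{displaymath}
The claim follows from (\ref{ord_q}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_general}(4)]
If $\kappa = 0,$ all the $\beta_{j}$ vanish, so $\Phi$ and $E$ have no terms of odd weight. Let $p \nmid 42h,$ let $z$ be as in (\ref{zp}), and put $F := \exp(\Phi-z).$ For $l \geq 1,$
\begin{displaymath}
\Phi_{2l} = \frac{\alpha_{l+1}}{l+1}u^{2}v^{l-1} + \frac{\gamma_{l}}{l}v^{l}.
\end{displaymath}
As $p$ is odd, $l!/(l+1)$ is $p$-integral unless $l+1 = p.$ So $l!(\Phi-z)_{2l}$ is $p$-integral for every $l.$ The same then holds for $l!F_{2l},$ which is a Bell polynomial in these. The coefficient of $u^{2l}$ in $l!F_{2l}$ is the $p$-adic unit $(-21h)^{l}.$

Put $n := \lfloor m/(p-1) \rfloor.$ Then
\begin{displaymath}
E_{2m} = \sum_{i=0}^{n}\frac{z^{i}}{i!}F_{2(m-(p-1)i)}.
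\end{displaymath}
By Lemma \ref{gauss}, the $i$th summand has valuation exactly $-w_{i},$ where
\begin{displaymath}
w_{i} := \ord_{p}\bigl((pi)!\,(m-(p-1)i)!\bigr).
\end{displaymath}
This valuation is attained by its term of lowest degree in $v,$ and that degree is $(p-2)i.$ Let $i$ be the smallest index for which $w_{i}$ is maximal. Later summands contain no term of degree $(p-2)i$ in $v,$ and earlier ones have larger valuation. Hence $\ord_{p} E_{2m} = -\max_{i} w_{i}.$

For each $i$ we have $m-(p-1)i < p(n-i)+p,$ so
\begin{displaymath}
w_{i} \leq \ord_{p}\bigl((pi)!\,(p(n-i))!\bigr) \leq \ord_{p}\bigl((pn)!\bigr) = w_{n}.
\end{displaymath}
By Legendre's formula, $w_{n} = \sum_{i \geq 0}\lfloor n/p^{i} \rfloor.$ This is the exponent in the theorem, and we conclude by (\ref{ord_q}).
\end{proof}

\begin{example}
\label{examples}
For a smooth quintic in $\PP^{3}$ with its hyperplane bundle, $h = \kappa = 5$ and $x = 55.$ By (\ref{E2}), $E_{2} = 55(v-u^{2}),$ so $C(2) = 11.$ Thus the periodic function in Theorem \ref{main_general}(2) need not be trivial, and Conjecture \ref{shape}(b) depends on the particular Chern numbers of the plane.

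Case (3) also occurs. Let $S$ be the product of an elliptic curve and $\PP^{1},$ and let $\mathscr{H}$ be the exterior product of line bundles of degrees 21 and 4 on the respective factors. Then $x = 0,$ $h = 168$ and $\kappa = -42,$ so that $2\kappa^{2} = 21h.$ \hfill $\blacksquare$
\end{example}

\begin{remark}
The Minkowski numbers of Theorem \ref{main_general}(4) are also the denominators of the polynomial coefficients of $(t/(e^{t}-1))^{X}.$ Holmes \cite{Hol} surveys this and their other occurrences, and shows that they are the common denominators of Hodge integrals. His lower bound, like the last proof above, isolates a term of minimal valuation.
\end{remark}

\end{document}
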